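\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title{Recognising Stein fillable 3-manifolds is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-hard to decide whether a closed oriented 3-manifold bounds a Stein domain, or whether it carries any symplectically fillable contact structure. The manifolds we use are $L$-spaces, for which both properties turn out to be equivalent to bounding a negative-definite 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

The problem of determining which closed oriented 3-manifolds bound a Stein domain goes back to Gompf \cite{Go}, who produced large families of them. Lisca \cite{Li} found the first manifold with no symplectic filling, the Poincar\'e sphere with its orientation reversed. Lecuona and Lisca \cite{LL} then solved the problem for Seifert fibred spaces: each of them is either Stein fillable or has no symplectic filling, and an arithmetic condition on the Seifert invariants tells which. Further families are treated in \cite{OwS,KT}. It remained open whether there is an efficiently checkable criterion in general. We show that there is none, unless $\mathrm P=\mathrm{NP}$.

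Several problems on 3-manifolds are known to be NP-hard, see \cite{AHT,BDS,dMRST}, but we know of no earlier lower bound for this one. No contact structure is part of the input, so a negative instance has to exclude all contact structures at once.

\begin{teo}\label{teo:main}
The following questions about a closed oriented $3$-manifold $Y$, given by a surgery diagram or a triangulation, are NP-hard, even when $Y$ is known to be an $L$-space.
\begin{enumerate}
\item Is $Y$ the boundary of a Stein domain?
\item Does $Y$ carry a weakly fillable contact structure?
\item Is $Y$ the boundary of a smooth negative-definite $4$-manifold?
\end{enumerate}
\end{teo}

A single reduction works for all three questions, and hence also for exact and strong fillability. It comes from an exact criterion for a family of surgeries, which we now describe.

A \emph{loaded graph} is a finite graph $G=(V,E)$ without loops, embedded in $S^2$, in which each edge has a \emph{size} $s_e\in\{1,2\}$ and each vertex has a \emph{capacity} $c_v\in\{1,2\}$ with $\deg v\leq c_v+1$. An \emph{allocation} assigns every edge to one of its two ends, so that the sizes of the edges assigned to each $v$ add up to at most $c_v$.

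Any finite graph $H\subset S^2\subset S^3$, possibly with loops, determines a link as follows; compare \cite{Ag}. Choose small disjoint discs $D_x\subset S^2$ around the vertices, and put $K_x=\partial D_x$. For each edge $a$, take the arc of $a$ outside these discs, prolong it slightly at both ends, and thicken it in the direction normal to $S^2$. This gives a disc which meets $\bigcup K_x$ in two points, and its boundary is the \emph{crossing circle} $C_a$.

Given a loaded graph $G$, let $H$ be obtained by putting a new vertex in the middle of every edge. Thus $H$ has vertex set $V\sqcup E$, and an edge $a=(v,e)$ for each end $v$ of each $e\in E$. Set
\[
r_e=\frac{s_e}{5s_e+1}\qquad\text{and}\qquad k_e=7-s_e,
\]
so that $(r_e,k_e)$ is $(\frac16,6)$ or $(\frac2{11},5)$. We define $Y_G$ by surgery with coefficient $c_v$ on each $K_v$, coefficient $2$ on each $K_e$, coefficient $-5$ on each $C_a$, and coefficients $\frac1{r_e},\frac{k_e+1}{k_e},\frac{k_e+1}{k_e}$ on three meridians of each $K_e$; see Figure \ref{fig:edge}.

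\begin{figure}[ht]
\begin{tikzpicture}
\draw (-4,0)--(4,0);
\draw (0,0)--(-1.5,-1.1) (0,0)--(0,-1.1) (0,0)--(1.5,-1.1);
\foreach \x in {-4,0,4} \fill (\x,0) circle (2.5pt);
\foreach \x in {-2,2} \filldraw[fill=white] (\x,0) circle (2.5pt);
\foreach \x in {-1.5,0,1.5} \fill (\x,-1.1) circle (2.5pt);
\node[above=2pt] at (-4,0) {$c_v$};
\node[above=2pt] at (-2,0) {$-5$};
\node[above=2pt] at (0,0) {$2$};
\node[above=2pt] at (2,0) {$-5$};
\node[above=2pt] at (4,0) {$c_{v'}$};
\node[below=2pt] at (-1.5,-1.1) {$\frac{k_e+1}{k_e}$};
\node[below=2pt] at (0,-1.1) {$\frac1{r_e}$};
\node[below=2pt] at (1.5,-1.1) {$\frac{k_e+1}{k_e}$};
\end{tikzpicture}
\caption{The part of the diagram of $Y_G$ which comes from an edge $e$ with ends $v$ and $v'$. Dots are link components, the white ones being crossing circles, and segments join components with linking number $\pm1$.}
\label{fig:edge}
\end{figure}

\begin{prop}\label{prop:L}
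The manifold $Y_G$ is an $L$-space for every loaded graph $G$.
\end{prop}

The proof adapts the deletion-contraction argument of Agol \cite{Ag} for chainmail links. In our setting the induction ends at links of rational singularities rather than at lens spaces.

Taken alone, $K_e$ and its meridians describe one of the non-fillable Seifert fibred spaces of \cite{LL}. This space has a planar open book, of the kind used by Lisca and Stipsicz \cite{LS}, whose monodromy contains one left-handed Dehn twist. Matkovi\v c \cite[Proposition 3.3]{Ma} showed how a pair of complementary legs cancels such a twist, and Cavallo and Matkovi\v c \cite{CM} performed this cancellation for several pairs in the same monodromy. In $Y_G$ either end of $e$ can supply the complementary leg, at the cost of $s_e$ units of its capacity.

\begin{prop}\label{prop:Stein}
The manifold $Y_G$ has a planar open book whose monodromy is a product of right-handed Dehn twists, along homologically non-trivial curves, whenever $G$ has an allocation.
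\end{prop}

For the converse we use Donaldson's theorem, as in \cite{LL,OwS}. We write $\Z^N$ for the standard positive-definite lattice.

\begin{prop}\label{prop:lattice}
The manifold $Y_G$ bounds a smooth positive-definite $4$-manifold $X_G$ with the following property: if its intersection lattice $Q_G$ embeds in some $\Z^N$, then $G$ has an allocation.
\end{prop}

The three propositions combine into the following criterion.

\begin{teo}\label{teo:criterion}
For a loaded graph $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has an allocation;
\item $Y_G$ carries a planar Stein fillable contact structure;
\item $Y_G$ carries a weakly fillable contact structure;
\item $Y_G$ bounds a smooth negative-definite $4$-manifold;
\item $Q_G$ embeds in $\Z^N$ for some $N$.
\end{enumerate}
\end{teo}

The first condition is NP-hard to decide, and Theorem \ref{teo:main} follows. We also obtain the complexity of the lattice obstruction itself. For factorisations with entries in $\{0,1\}$, rather than in $\Z$, the analogous statement is due to Chv\'atal \cite{Ch}.

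\begin{cor}\label{cor:lattice}
It is NP-complete to decide whether a positive-definite integral lattice, given by a Gram matrix with diagonal entries at most $6$, embeds in $\Z^N$ for some $N$.
\end{cor}

\begin{remark}
Unless $\mathrm{NP}=\mathrm{coNP}$, no collection of obstructions whose application can be certified in polynomial time detects all the non-fillable $L$-spaces. We do not settle whether the questions in Theorem \ref{teo:main} are decidable, nor whether they remain hard for hyperbolic manifolds.
\end{remark}

\subsection*{AI statement} {\small This paper was written by an AI model. The proofs use no computer calculations.}

\section{Proofs}

We begin by turning the surgery diagram of $Y_G$ into an open book. Let $(\varrho,\theta,z)$ be cylindrical coordinates on $\mathbb R^3\subset S^3$. The half-planes of constant $\theta$ are the pages of an open book of $S^3$, and we identify them all with a disc $\D$. The following lemma is in the spirit of the braiding of Seifert surfaces in \cite{Ru}.

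\begin{lemma}\label{lemma:braid}
After an isotopy, the $K_x$ are horizontal circles $\{\varrho=1,\ z=z_x\}$ at distinct heights, and the crossing circles lie in distinct pages. For $a=(v,e)$, the disc bounded by $C_a$ in its page meets $K_v$ and $K_e$ once each, and misses the other circles $K_x$.
\end{lemma}

\begin{proof}
Let $F\subset S^2$ be the union of the discs $D_x$ and of a band along each edge of $H$. The link is determined by $F$ with this decomposition, since $C_a$ bounds a thin disc which is normal to $F$ and contains the core of a band.

Slightly enlarge the discs $D_v$, for $v\in V$, and join them in the pattern of a tree by thin strips which miss $F$. To do this, run the strips alongside the edges of a spanning forest of $G$, and across faces to connect different components. The result is a disc $\Delta$ which contains every $D_v$, misses every $D_e$, and whose boundary crosses each band once.

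Now isotope $S^2$ to the boundary of the cylinder $\{\varrho\leq2,\ |z|\leq1\}$. We arrange that $\Delta$ is the top face, that the $D_e$ lie in the bottom face, and that the band of $a$ crosses the side in a vertical strip around an angle $\theta_a$. The part of $F$ in the top face is a disjoint union of stars, each made of one $D_v$ and the beginnings of its bands. Raise these stars to distinct heights, lengthening their vertical strips. Each star is now the only part of $F$ in the interior of the horizontal disc of radius $2$ which contains it. An isotopy of that disc, relative to its boundary, turns the star into the disc $\{\varrho\leq1\}$ with radial bands. Lower and straighten the stars in the bottom face in the same way.

At this point the core of the band of $a$ lies in the page $\{\theta=\theta_a\}$, and the band is normal to that page. Hence $C_a$ can be taken to be the boundary of a thin neighbourhood of the core in the page.
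\end{proof}

Perform a left-handed Rolfsen twist on each meridian with coefficient $\frac{k_e+1}{k_e}$, and slam-dunk the meridian with coefficient $\frac1{r_e}$. Then $K_e$ has coefficient $-r_e$, and it has two meridians with framing $-k_e-1$. We place all these meridians in distinct pages, as small circles around the point in which $K_e$ meets the page.

We use the usual dictionary. The circles $K_x$ form a trivial braid, and mark points of $\D$. A $0$-surgery on a strand replaces its point by a hole. A $(\mp1)$-surgery on a curve $\gamma$ in a page inserts $t_\gamma^{\pm1}$ in the monodromy, where $t_\gamma$ is the right-handed Dehn twist. We give a hole and its boundary curve the same name, and we say that a curve \emph{encloses} what it separates from $\partial\D$. The three kinds of components of our diagram are translated as follows.

The circle $K_v$ becomes a hole $b_v$ with the factor $t_{b_v}^{c_v}$. Indeed, blowing down $c_v$ meridians with framing $-1$ changes the framing of the strand from $0$ to $c_v$.

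A crossing circle or a meridian, with framing $-n-1$, gives $n$ new holes. We put them in a sector of a collar of $\partial\D$ reserved for this curve, and band the curve to a circle around them. Call the resulting curve $R$. The monodromy receives the factor $t_R$, and a factor $t_m$ for each new hole $m$. Each new strand then has framing $+1$ and bounds a disc which meets the rest of the link in a single point of $R$. Blowing down these strands restores the original curve with framing $-n-1$. In particular, for $a=(v,e)$ the curve $R_a$ obtained from $C_a$ encloses $b_v$, the point of $K_e$, and four new holes.

Finally, let $N=N_e$ bound a small disc around the point of $K_e$, disjoint from all the curves $R$. If $s_e=1$ we put two holes $P,p$ in this disc. If $s_e=2$ we put three holes $o,q,p$ in it, and let $P$ be a curve inside it which encloses $o$ and $q$. The monodromy in this disc is
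\[
\psi_e=t_N^{-1}\,t_p\,t_P^5\quad\text{if }s_e=1,\qquad\qquad
\psi_e=t_N^{-1}\,t_p\,t_P^4\,t_q\,t_o\quad\text{if }s_e=2.
\]
To see that this is $(-r_e)$-surgery on $K_e$, use two rules. First, the $n$-th power of the twist around a strand adds $n$ to its coefficient. Second, a strand with coefficient $\frac ij$ and a parallel strand with coefficient $1$ are together equivalent to one strand with coefficient $\frac i{i+j}$. For the second rule, note that surgery on the two strands turns a solid torus around them into a Seifert fibred space over the disc with at most one singular fibre, that is, into a solid torus. If $h$ is the fibre and $\mu_1,\mu_2$ are the meridians of the strands, the relations $i\mu_1+jh=0$ and $\mu_2+h=0$ show that its meridian is $i(\mu_1+\mu_2)+(i+j)h$. Working outwards, we find the coefficients
\[
5,\ \tfrac56,\ -\tfrac16\quad\text{if }s_e=1,\qquad\qquad
1,\ \tfrac12,\ \tfrac92,\ \tfrac9{11},\ -\tfrac2{11}\quad\text{if }s_e=2,
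\]
as required.

We conclude that $Y_G$ has a planar open book with monodromy
\begin{equation}\label{eq:monodromy}
\varphi=\prod_{v\in V}t_{b_v}^{c_v}\cdot\prod_m t_m\cdot\prod_{e\in E}\psi_e\cdot\prod_R t_R ,
\end{equation}
where the last product follows the order of the pages. The curves $R$ may intersect one another, but each $t_{b_v}$, $t_m$ and $\psi_e$ commutes with all the factors in \eqref{eq:monodromy}.

\begin{proof}[Proof of Proposition \ref{prop:Stein}]
We need the daisy relation, see \cite[Lemma 3.5]{PvHM} and \cite{EMV}. On a sphere with boundary components $\delta_0,\dots,\delta_n$, where $n\geq3$, one has
\[
t_{\delta_0}^{\,n-2}\,t_{\delta_1}\cdots t_{\delta_n}=t_{\gamma_1}\cdots t_{\gamma_n},
\]
where $\gamma_i$ is a curve which bounds a pair of pants with $\delta_0$ and $\delta_i$. The case $n=3$ is the lantern relation. After a change of coordinates, $\gamma_1$ can be any prescribed curve of this type.

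Fix an allocation. Suppose that $e$ is assigned to $v$, and put $b=b_v$ and $R=R_{(v,e)}$. Let $m_1,\dots,m_4$ be the new holes enclosed by $R$. We claim that
\[
\omega_e=\psi_e\,t_b^{s_e}\,t_{m_1}t_{m_2}t_{m_3}t_{m_4}\,t_R
\]
is a product of right-handed twists.

The curves $P,p,b,m_1,\dots,m_4,R$ bound a sphere with eight boundary components, in which $N$ bounds a pair of pants with $P$ and $p$. The daisy relation with $\delta_0=P$, $\delta_1=p$, $\delta_2=b$ and $\gamma_1=N$ gives
\begin{equation}\label{eq:daisy}
t_N^{-1}\,t_P^5\,t_p\,t_b\,t_{m_1}t_{m_2}t_{m_3}t_{m_4}\,t_R=t_\gamma U,
\end{equation}
where $\gamma$ bounds a pair of pants with $P$ and $b$, and $U$ is a product of five right-handed twists. If $s_e=1$, the left-hand side is $\omega_e$. If $s_e=2$, Equation \eqref{eq:daisy} gives instead
\[
\omega_e=t_P^{-1}\,t_o\,t_q\,t_b\,t_\gamma\,U.
\]
The curves $o,q,b,\gamma$ bound a four-holed sphere, in which $P$ bounds a pair of pants with $o$ and $q$. The lantern relation gives $t_ot_qt_bt_\gamma=t_Pt_{\gamma'}t_{\gamma''}$, and so $\omega_e=t_{\gamma'}t_{\gamma''}U$. This proves the claim.

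Now return to \eqref{eq:monodromy}. For every $e$, move $\psi_e\,t_b^{s_e}\,t_{m_1}\cdots t_{m_4}$ next to the corresponding factor $t_R$, so as to form $\omega_e$. Different edges use different curves $R$ and different holes $m$. There are enough factors $t_{b_v}$ because the sizes assigned to $v$ add up to at most $c_v$. The unused factors are right-handed twists, so $\varphi$ has a positive factorisation. Every curve in it encloses a hole, and is therefore homologically non-trivial.
\end{proof}

We now go back to the original diagram. For a vertex $x$ of $H$, let $\rho_x$ be the framing of $K_x$ minus the sum of the reciprocals of the coefficients of its meridians. We have
\begin{equation}\label{eq:rho}
\rho_v=c_v>0\qquad\text{and}\qquad\rho_e=\frac2{k_e+1}-r_e\in\Big\{\frac5{42},\frac5{33}\Big\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Let $H'\subset S^2$ be obtained from $H$ by deleting edges and contracting edges which are not loops. Each vertex $x$ of $H'$ comes from a connected set of vertices of $H$. Give $K_x$ the sum of their framings and all of their meridians, give every crossing circle framing $-5$, and call the resulting manifold $Y(H')$. The numbers $\rho_x$ add under contraction, so they remain positive. We prove that $Y(H')$ is an $L$-space by induction on the number of edges. Recall that lens spaces are $L$-spaces, and that $L$-spaces are closed under connected sum and orientation reversal.

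Suppose that $H'$ has no edges. Then $Y(H')$ is a connected sum with one summand for each vertex. Consider the summand coming from a connected set $V_0\sqcup E_0$ of vertices of $H$, and put $c=\sum_{v\in V_0}c_v$. If $E_0$ is empty it is a lens space or $S^3$, so assume otherwise. The subgraph of $H$ spanned by this set has at least $|V_0|+|E_0|-1$ edges, and at most $\sum_{v\in V_0}\deg v\leq c+|V_0|$. Hence
\begin{equation}\label{eq:count}
|E_0|\leq c+1.
\end{equation}
With its orientation reversed, the summand bounds the star-shaped plumbing of spheres with central weight $-\nu$, where $\nu=c+2|E_0|$, and with legs given by the continued fractions of $-1/f_i$. Here the $f_i$ are the numbers $r_e,\frac{k_e}{k_e+1},\frac{k_e}{k_e+1}$ for $e\in E_0$. This plumbing is negative-definite by \eqref{eq:rho}. By Pinkham \cite{Pi}, it is the resolution of a weighted homogeneous singularity with geometric genus
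\[
p_g=\sum_{n\geq1}\max\Big\{0,\ \sum_i\lceil nf_i\rceil-n\nu-1\Big\}.
\]
Fix $n\geq1$ and $e\in E_0$, and write $k=k_e$ and $j=\lfloor\frac n{k+1}\rfloor$. Since $r_e\leq\frac1k$ and $n\leq(k+1)j+k$, we have $nr_e\leq2j+1$. Therefore
\[
\lceil nr_e\rceil+2\Big\lceil\frac{nk}{k+1}\Big\rceil-2n=\lceil nr_e\rceil-2j\leq1.
\]
Summing over $E_0$ and using \eqref{eq:count}, we get $\sum_i\lceil nf_i\rceil-n\nu\leq|E_0|-nc\leq1$. Thus $p_g=0$ and the singularity is rational. Links of rational singularities are $L$-spaces, by N\'emethi \cite{Ne}.

Suppose next that $H'$ has a loop $a$ at a vertex $x$. Close up the part of $a$ outside $D_x$ by an arc in $D_x$, and take a sphere which meets $S^2$ orthogonally in this closed curve. We can choose it to contain $C_a$ and to meet the rest of the link in two points of $K_x$, both on the same side of $C_a$. The disc on the other side shows that $C_a$ is a split unknot. Hence $Y(H')$ is the connected sum of $Y(H'-a)$ and a lens space.

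Finally, suppose that $H'$ has an edge $a$ with distinct ends $x$ and $y$. Let $Y_t$ be obtained by changing the coefficient of $C_a$ to $t$, so that $Y_{-5}=Y(H')$ and $Y_\infty=Y(H'-a)$. In the diagram of $Y_0$, slide $K_x$ over $K_y$ using the band in $S^2$ along $a$. Then $C_a$ is a $0$-framed meridian of $K_y$, and these two components can be erased. In place of $K_x$ we are left with the boundary of the union of $D_x$, $D_y$ and the band. It carries the sum of the two framings, and the meridians of both circles. Thus $Y_0=Y(H'/a)$, and by induction both $Y_\infty$ and $Y_0$ are $L$-spaces.

For each edge $a'$, let $\ell_{a'}$ be the vector of linking numbers of $C_{a'}$ with the vertex circles. Eliminating the meridians and the crossing circles from the linking matrix of $Y_\infty$ leaves the positive-definite matrix
\[
B=\operatorname{diag}(\rho)+\tfrac15\sum_{a'\neq a}\ell_{a'}\ell_{a'}^T.
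\]
Hence for every integer $n\geq0$ we have
\[
|H_1(Y_{-n})|=|H_1(Y_\infty)|\,\big(n+\ell_a^TB^{-1}\ell_a\big),
\]
and in particular $|H_1(Y_{-n-1})|=|H_1(Y_{-n})|+|H_1(Y_\infty)|$. If two manifolds in a surgery triad are $L$-spaces, and the order of $H_1$ of the third is the sum of their orders, then the third is an $L$-space \cite[Proposition 2.1]{OS2}. Applying this five times shows that $Y_{-5}$ is an $L$-space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Orient $K_v$ as the boundary of $D_v$, and $K_e$ opposite to the boundary of $D_e$. We can then orient each $C_a$, for $a=(v,e)$, to have linking number $1$ with both $K_v$ and $K_e$. Perform a right-handed Rolfsen twist on every $C_a$. Its coefficient becomes $\frac54$, while the framings of $K_v$ and $K_e$ and their linking number all increase by $1$. Now expand the rational coefficients into chains of unknots, using
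\[
\tfrac54=[2,2,2,2],\qquad \tfrac{k+1}k=[\underbrace{2,\dots,2}_k],\qquad \tfrac1{r_e}=[6]\ \text{ or }\ [6,2].
\]
Let $X_G$ be the trace of the resulting integral surgery.

By a \emph{chain} we mean vectors $\alpha_1,\dots,\alpha_n$ of square $2$ with $\alpha_i\cdot\alpha_{i+1}=-1$ and the other products zero. A vector is \emph{attached} to the chain if it has product $1$ with $\alpha_1$ and is orthogonal to the other $\alpha_i$. The lattice $Q_G$ has a basis consisting of:
\begin{itemize}
\item vectors $w_v$ of square $c_v+\deg v$ and $w_e$ of square $4$, with $w_v\cdot w_e=1$ when $v$ is an end of $e$;
\item for each $a=(v,e)$, a chain of length $4$ to which $w_v$ and $w_e$ are attached;
\item for each $e$, two chains of length $k_e$ to which $w_e$ is attached;
\item for each $e$, a vector $y_e$ of square $6$ with $y_e\cdot w_e=1$, and, if $s_e=2$, a vector $z_e$ of square $2$ with $z_e\cdot y_e=-1$.
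\end{itemize}
All other products vanish. The chains and the vectors $y_e,z_e$ span a positive-definite sublattice, and eliminating them leaves the matrix $\operatorname{diag}(\rho)+\frac15\sum_a\ell_a\ell_a^T$. By \eqref{eq:rho}, $Q_G$ is positive-definite.

Suppose that $Q_G\subset\Z^N$. Each of the listed chains has length $n\geq4$, and so has the form $\alpha_i=u_{i-1}-u_i$ for orthonormal vectors $u_0,\dots,u_n$. (The only alternative is $\alpha_3=-u_0-u_1$. This is impossible, since $\alpha_4$ would then have products of the same parity with $\alpha_1$ and $\alpha_3$.) We call these $n+1$ coordinates the \emph{block} of the chain, and $u_0$ its \emph{head}.

A vector orthogonal to a chain is constant on its block, and so vanishes there if it has square $2$. Therefore different blocks are disjoint, and each $z_e$ is supported outside all of them. A vector attached to a chain restricts to $(t+1,t,\dots,t)$ on the block, for some $t\in\Z$. This restriction is the head if $t=0$, and has square at least $4$ otherwise.

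The vector $w_e$ has square $4$ and is attached to four chains, so it is the sum of their heads. The vector $w_v$ is attached to $\deg v$ chains, and its square exceeds $\deg v$ by at most $2$. Hence it is the sum of their heads and of a vector $h_v$, supported outside all blocks, with
\[
h_v\cdot h_v=c_v.
\]

The vector $y_e$ is constant on every block, and has square $6$. Since blocks have at least five coordinates and $y_e\cdot w_e=1$, it is non-zero on exactly one block. This is the block of one of the four chains to which $w_e$ is attached, and the value of $y_e$ there is $1$. It cannot be the block of a chain of length $k_e$. Indeed, if $s_e=1$ such a block has seven coordinates. If $s_e=2$ it has six, and so would contain the support of $y_e$, contradicting $y_e\cdot z_e=-1$.

The block therefore belongs to some $a=(v,e)$, and we assign $e$ to $v$. We have $y_e=u_0+\dots+u_4+f_e$, where $f_e$ is a unit vector outside all blocks. From $w_v\cdot y_e=0$ we get $h_v\cdot f_e=-1$. If $s_e=2$, then $z_e=g_e-f_e$ for a unit vector $g_e$ orthogonal to $f_e$, and $w_v\cdot z_e=0$ gives $h_v\cdot g_e=-1$.

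For $e\neq e'$, the equations $y_e\cdot y_{e'}=0$, $z_e\cdot y_{e'}=0$ and $z_e\cdot z_{e'}=0$ give in turn $f_e\cdot f_{e'}=0$, $g_e\cdot f_{e'}=0$ and $g_e\cdot g_{e'}=0$, whenever these vectors are defined. So all the $f_e$ and $g_e$ are orthonormal. Each edge $e$ assigned to $v$ accounts for $s_e$ of them on which $h_v$ has coordinate $-1$. The sizes of these edges thus add up to at most $h_v\cdot h_v=c_v$, and our assignment is an allocation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
An open book whose monodromy is a product of right-handed twists along homologically non-trivial curves supports a Stein fillable contact structure \cite{LP,AO,Gi}. So (1) implies (2) by Proposition \ref{prop:Stein}, and clearly (2) implies (3).

Every weak symplectic filling of an $L$-space has $b_2^+=0$ by \cite[Theorem 1.4]{OS1}, and its intersection form is non-degenerate because the boundary is a rational homology sphere. So (3) implies (4) by Proposition \ref{prop:L}.

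If $Y_G$ bounds a negative-definite $W$, then $X_G\cup(-W)$ is a closed, smooth, positive-definite 4-manifold. Its intersection lattice is $\Z^N$ by Donaldson's theorem \cite{Do}, and contains $Q_G$. So (4) implies (5), and (5) implies (1) by Proposition \ref{prop:lattice}.
\end{proof}

It remains to show that allocations are hard to find. The following is a planar version of the reduction for graph balancing in \cite{EKS}.

\begin{lemma}\label{lemma:hard}
It is NP-hard to decide whether a loaded graph has an allocation.
\end{lemma}

\begin{proof}
Satisfiability is NP-complete for formulas in conjunctive normal form whose variable-clause incidence graph is planar, whose clauses have two or three literals, and in which each variable occurs three times, twice with one sign and once with the other \cite{DJPSY}.

Given such a formula, take two vertices $\xi$ and $\bar\xi$ of capacity $2$ for each variable, joined by an edge of size $2$. For each clause $\kappa$ take a vertex of capacity $|\kappa|-1$, joined to each of its literals by an edge of size $1$. At every variable the occurrences of the same sign are consecutive in the cyclic order, since there are only three occurrences. The graph is therefore planar. It satisfies $\deg v\leq c_v+1$, so it is a loaded graph.

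Given a satisfying assignment, send each edge of size $2$ to its false literal. Send each edge of size $1$ to its literal if the literal is true, and to its clause otherwise. This is an allocation. Conversely, given an allocation, declare a literal false when it receives its edge of size $2$. A false literal has no room for any other edge. Each clause has to leave at least one edge to a literal, and that literal is true.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{teo:main} and Corollary \ref{cor:lattice}]
The diagram of $Y_G$ has $O(|E|)$ crossings, and its coefficients belong to a fixed finite set. This diagram, a triangulation of $Y_G$, and the Gram matrix of $Q_G$ can all be computed from $G$ in polynomial time. The hardness statements now follow from Lemma \ref{lemma:hard}, Theorem \ref{teo:criterion} and Proposition \ref{prop:L}. The diagonal entries of the Gram matrix are at most $6$. An embedding of any lattice of rank $n$ with this bound uses at most $6n$ coordinates and has entries of absolute value at most $2$, so the embedding problem is in NP.
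\end{proof}

\end{document}
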